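\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{geometry}

\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sw}{\mathfrak{s}^{w}_{1/2}}
\newcommand{\sinf}{\mathfrak{s}^{\infty}_{1/2}}
\newcommand{\rw}{\mathfrak{r}^{w}_{1/2}}
\newcommand{\rinf}{\mathfrak{r}^{\infty}_{1/2}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ooo}{[\omega]^\omega}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Exh}{\operatorname{Exh}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\on}{\mathpunct{\upharpoonright}}
\newcommand{\app}{{}^\frown}
\newcommand{\ZFC}{\mathrm{ZFC}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
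\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}{Question}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}

\title{Games with faults and the weak bisecting number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brendle, Halbeisen, Klausner, Lischka and Shelah introduced the bisecting numbers $\sw\le\sinf$, which lie above the splitting number $\fs$, and left open whether $\fs<\sw$ is consistent. We show that it is, and that the dual inequality $\rw<\fr$ can hold in the same model. Even the $\sigma$-splitting number can be smaller than $\sw$, by an arbitrarily large gap. We force with strategies in a game where one player may disobey the other on a small set of rounds. The resulting $\sigma$-centered poset adds a set in which every ground model set has relative density $0$ or $1$, and yet it preserves all $\sigma$-splitting families. The same holds with any tall analytic P-ideal in place of the density zero ideal.
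\end{abstract}

\section{Introduction}\label{sec:intro}

A set $S$ splits $X\in\ooo$ if both $X\cap S$ and $X\setminus S$ are infinite. It is natural to ask what changes when the two parts must also have comparable sizes. Following Brendle, Halbeisen, Klausner, Lischka and Shelah \cite{BHKLS}, put
\[
d_n(S,X)=\frac{|S\cap X\cap n|}{|X\cap n|}\qquad(n>\min X).
\]
We say that $S$ \emph{weakly bisects} $X$ if $\liminf_n|d_n(S,X)-1/2|=0$, and that $S$ \emph{bisects $X$ infinitely often} if $d_n(S,X)=1/2$ for infinitely many $n$.

We need one more notion. Let $\I$ be an ideal on $\omega$ and let $x$ be the increasing enumeration of $X$. We say that $S$ \emph{$\I$-splits} $X$ if neither $x^{-1}[S]$ nor $x^{-1}[\omega\setminus S]$ belongs to $\I$. For the ideal $\Z$ of sets of asymptotic density zero, this means that $d_n(S,X)$ converges neither to $0$ nor to $1$.

Each notion gives two cardinal invariants:
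\begin{align*}
\sw&=\min\{|\mathcal S|:\text{every }X\in\ooo\text{ is weakly bisected by some }S\in\mathcal S\},\\
\rw&=\min\{|\mathcal R|:\mathcal R\subseteq\ooo\text{ and no }S\text{ weakly bisects every }X\in\mathcal R\}.
\end{align*}
The numbers $\sinf,\rinf$ are defined in the same way from bisecting infinitely often, and $\fs_\I,\fr_\I$ from $\I$-splitting. (The last two are not the invariants of the quotient $\mathcal P(\omega)/\I$.)

The inequalities $\fs\le\sw\le\sinf\le\non(\mathcal M),\non(\mathcal N)$ and their duals are in \cite{BHKLS}. That paper left open whether $\sw$ can differ from $\fs$ and whether $\rw$ can differ from $\fr$. Farkas, Klausner and Lischka \cite{FKL} answered a question of \cite{BHKLS} about bisecting in the limit. Valderrama \cite{Val} proved $\sinf\le\non(\mathcal E)$ and $\cov(\mathcal E)\le\rinf$, where $\mathcal E$ is the $\sigma$-ideal generated by the closed null sets, and showed that both can be strict. To our knowledge, not even $\sinf$ had been separated from $\fs$.

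Our approach has some resemblance to that of Cruz Chapital, Goto, Hayashi and Yamazoe \cite{CGHY}. They turn splitting into a game, force with strategies and plays, and keep a family of Cohen reals alive by taking limits in a compact space. We also use a game and limits, but our generic object is a play and our side conditions are strategies.

Fix a nonprincipal ultrafilter $U$ on $\omega$ and an ideal $\I$. Table \ref{table:game} shows the \emph{$U$-game with faults in $\I$}.

\begin{table}[h]
\caption{The $U$-game with faults}\label{table:game}
\centering
\begin{tabular}{l|llllll}
Player I & $A_0$ & & $A_1$ & & $\dots$ & \\ \hline
Player II & & $x_0$ & & $x_1$ & & $\dots$
\end{tabular}
\end{table}

Player I chooses sets $A_k\in U$ and Player II chooses integers $x_0<x_1<\cdots$. Round $k$ is a \emph{fault} if $x_k\notin A_k$. Player II wins if the set of faults belongs to $\I$. She can easily beat one strategy of Player I. Our forcing adds a single play which beats all ground model strategies.

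Section \ref{sec:ZFC} contains the easy $\ZFC$ bounds shown in Figure \ref{fig:cardinals}.

\begin{teorema}[Lemma \ref{lem:easy}, Theorem \ref{thm:upper}]
$\fs\le\fs_\Z\le\sw\le\sinf\le\max\{\fb,\fs\}$ and $\min\{\fd,\fr\}\le\rinf\le\rw\le\fr_\Z\le\fr$.
\end{teorema}

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=2.1,yscale=1.1]
\node (a) at (0,1) {$\fs$};
\node (b) at (1,1) {$\fs_\Z$};
\node (c) at (2,1) {$\sw$};
\node (d) at (3,1) {$\sinf$};
\node (e) at (4.2,1) {$\max\{\fb,\fs\}$};
\node (f) at (-0.2,0) {$\min\{\fd,\fr\}$};
\node (g) at (1,0) {$\rinf$};
\node (h) at (2,0) {$\rw$};
\node (i) at (3,0) {$\fr_\Z$};
\node (j) at (4,0) {$\fr$};
\draw[->,very thick] (a)--(b);
\draw[->] (b)--(c); \draw[->] (c)--(d); \draw[->] (d)--(e);
\draw[->] (f)--(g); \draw[->] (g)--(h); \draw[->] (h)--(i);
\draw[->,very thick] (i)--(j);
\end{tikzpicture}
\caption{Arrows denote $\le$. We show that the two thick arrows can be strict.}\label{fig:cardinals}
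\end{figure}

Section \ref{sec:consistency} contains the main results. A family is \emph{$\sigma$-splitting} if for any countably many infinite sets, one member of the family splits them all. The least size of such a family is $\fs_\sigma$. By \cite{CGHY}, this is also the least size of a family against which Player I has no winning strategy in their splitting game.

\begin{teorema}[Theorem \ref{thm:step}]
For every tall analytic P-ideal $\I$, there is a $\sigma$-centered poset which preserves all $\sigma$-splitting families and adds an infinite set that no ground model set $\I$-splits.
\end{teorema}

\begin{teorema}[Theorem \ref{thm:model}]
Let $\kappa<\lambda$ be uncountable regular cardinals and let $\mu\ge\lambda$ satisfy $\mu^{<\kappa}=\mu$. Then some ccc forcing extension satisfies
\[
\fs=\fs_\sigma=\kappa,\qquad \sw=\sinf=\rinf=\rw=\lambda,\qquad \fr=\fc=\mu .
\]
In particular, $\fs<\sw$ and $\rw<\fr$ are simultaneously consistent.
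\end{teorema}

Here is the reason behind Theorem B. The generic play lies almost entirely on one side of each old set, so one might hope to thin it out to an unsplit set. We analyse a name for such a thinning by a game and take ultrafilter limits of the possible outcomes. This reveals one round at which the next element is really chosen. At that round Player II commits a single extra fault, which no condition can forbid, and puts the element on whichever side she likes.

The use of ranks to preserve splitting goes back to Baumgartner and Dordal \cite{BD}. Brendle and Hru\v{s}\'ak \cite{BH} developed it for Laver forcing with a filter. Laver forcing with an ultrafilter adds an unsplit real, and our poset can be seen as a version of it that tolerates faults.

We end this section with notation. For the classical invariants see \cite{Blass}. Ideals are proper and contain all finite sets. An ideal is \emph{tall} if every infinite set has an infinite subset in it. A \emph{submeasure} is a monotone subadditive map $\varphi\colon\mathcal P(\omega)\to[0,\infty)$ with $\varphi(\emptyset)=0$. We always assume lower semicontinuity, that is, $\varphi(A)=\sup_n\varphi(A\cap n)$.

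By Solecki's theorem \cite{Sol}, every analytic P-ideal has the form
\[
\Exh(\varphi)=\{A:\lim_m\varphi(A\setminus m)=0\}
\]
for a submeasure $\varphi$. If the ideal is tall, then $\varphi(\{k\})\to0$. For example, $\Z=\Exh(\varphi)$ for $\varphi(A)=\sup_{n\ge1}|A\cap n|/n$. Finally, $\Seq$ is the set of finite strictly increasing sequences of natural numbers.

\section{ZFC results}\label{sec:ZFC}

Throughout this section, $\I=\Exh(\varphi)$ is an analytic P-ideal.

\begin{lem}\label{lem:easy}
$\fs\le\fs_\I$ and $\fr_\I\le\fr$. Moreover, $\fs_\Z\le\sw\le\sinf$ and $\rinf\le\rw\le\fr_\Z$.
\end{lem}
\begin{proof}
Bisecting infinitely often implies weakly bisecting, which implies $\Z$-splitting. Also, $\I$-splitting implies splitting.
\end{proof}

A set $S$ \emph{block-splits} an interval partition if it contains infinitely many of the intervals and is disjoint from infinitely many of them. The next lemma is essentially due to Kamburelis and W\k{e}glorz \cite{KW}. We recall the argument.

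\begin{lem}\label{lem:block}
There is a family of size $\max\{\fb,\fs\}$ such that every interval partition is block-split by one of its members. Any collection of fewer than $\min\{\fd,\fr\}$ interval partitions is block-split by a single set.
\end{lem}
\begin{proof}
For a partition $\bar J$, choose $f_{\bar J}\in\omega^\omega$ such that each $[n,f_{\bar J}(n))$ contains three intervals of $\bar J$. For an increasing $g$ with $g(n)>n$, let $K^g_m=[k_m,k_{m+1})$, where $k_0=0$ and $k_{m+1}=g(k_m)$.

If $n\in K^g_m$ and $g(n)>f_{\bar J}(n)$, then $K^g_m$ or $K^g_{m+1}$ contains an interval of $\bar J$. So if $g\not\le^*f_{\bar J}$, then the set of $m$ such that $K^g_m$ contains an interval of $\bar J$ is infinite. If $T$ splits this set, then $\bigcup_{m\in T}K^g_m$ block-splits $\bar J$.

For the first claim, let $g$ range over an unbounded family and $T$ over a splitting family. For the second, choose one $g$ that is bounded by none of the given $f_{\bar J}$, and then one $T$ that splits all the resulting sets.
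\end{proof}

\begin{thm}\label{thm:upper}
$\sinf,\fs_\I\le\max\{\fb,\fs\}$ and $\rinf,\fr_\I\ge\min\{\fd,\fr\}$.
\end{thm}
\begin{proof}
Since $\omega\notin\I$, there is $\varepsilon>0$ with $\varphi(\omega\setminus m)>\varepsilon$ for all $m$. Given $X\in\ooo$ with increasing enumeration $x$, choose an interval partition $\langle J_n:n<\omega\rangle$ such that the sets $P_n=x^{-1}[J_n]$ satisfy
\[
\varphi(P_n)>\varepsilon\qquad\text{and}\qquad |P_n|>\sum_{i<n}|P_i|.
\]
Suppose that $S$ block-splits this partition. By the first inequality, $S$ $\I$-splits $X$. By the second, $|S\cap X\cap n|-|(X\setminus S)\cap n|$ changes sign infinitely often. This difference moves by at most $1$ at each step, so it vanishes infinitely often. Now apply Lemma \ref{lem:block}.
\end{proof}

Thus $\fs<\sw$ implies $\fs<\fb$. The posets with Fr-limits used in \cite{CGHY} add no dominating reals, so we need a different kind of poset. We will take limits of the values of a name instead of limits of conditions.

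\section{Consistency results}\label{sec:consistency}

Fix a nonprincipal ultrafilter $U$ on $\omega$ and a submeasure $\varphi$ with $\varphi(\{k\})\to0$.

\begin{defi}
A \emph{strategy} of Player I is a function $\tau\colon\Seq\to U$. For a finite or infinite increasing sequence $t$, its set of faults against $\tau$ is
\[
E_\tau(t)=\{k<|t|:t(k)\notin\tau(t\on k)\}.
\]
The poset $\Q=\Q(U,\varphi)$ consists of all pairs $(s,F)$ such that:
\begin{enumerate}
\item $s\in\Seq$. We call $s$ the \emph{stem}.
\item $F$ is a finite set of triples $(\tau,m,\eta)$, where $\tau$ is a strategy, $m<\omega$ and $\eta$ is a positive rational.
\item $\varphi(E_\tau(s)\setminus m)<\eta$ for every $(\tau,m,\eta)\in F$.
\end{enumerate}
The order is given by $(s',F')\le(s,F)$ iff $s'\supseteq s$ and $F'\supseteq F$.
\end{defi}

For a condition $p=(s,F)$, let
\[
\tau_F(t)=\bigcap_{(\tau,m,\eta)\in F}\tau(t),
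\]
where the empty intersection is $\omega$. This is again a strategy. The \emph{slack} of $p$ is the least of the positive numbers $\eta-\varphi(E_\tau(s)\setminus m)$ for $(\tau,m,\eta)\in F$. It is $1$ if $F=\emptyset$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Conditions with the same stem have a common extension. Hence $\Q$ is $\sigma$-centered.
\item Let $p=(s,F)$ and $s\subseteq t\in\Seq$. If $\varphi(E_{\tau_F}(t)\setminus|s|)$ is less than the slack of $p$, then $(t,F)$ is a condition extending $p$. If $E_{\tau_F}(t)\setminus|s|=\emptyset$, then the slack is unchanged.
\item Let $x$ be the union of the stems in a generic filter. Then $x$ is infinite, and $E_\tau(x)\in\Exh(\varphi)$ for every ground model strategy $\tau$.
\item For every ground model set $S$, either $x^{-1}[S]$ or $x^{-1}[\omega\setminus S]$ belongs to $\Exh(\varphi)$.
\end{enumerate}
\end{lem}
\begin{proof}
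For (1), take the union of the second coordinates. For (2), use subadditivity and the inclusion
\[
E_\tau(t)\subseteq E_\tau(s)\cup(E_{\tau_F}(t)\setminus|s|),
\]
which holds for every $\tau$ occurring in $F$.

By (2), every stem can be lengthened by following $\tau_F$, so $x$ is infinite. Given $\tau$ and $\eta$, any condition $(s,F)$ can be extended by adding $(\tau,|s|,\eta)$ to $F$. By lower semicontinuity, this extension forces $\varphi(E_\tau(x)\setminus|s|)\le\eta$. This proves (3). For (4), apply (3) to the constant strategy whose value is whichever of $S$ and $\omega\setminus S$ lies in $U$.
\end{proof}

Next we show that Player II can steer the play into any dense set while committing very few faults. The following definition describes her winning strategies for this task.

\begin{defi}
Let $s\in\Seq$, let $\gamma$ be a positive rational, and let $D\subseteq\Q$. An \emph{$(s,\gamma)$-plan for $D$} is a well-founded tree $T\subseteq\Seq$ of extensions of $s$, with root $s$, such that:
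\begin{enumerate}
\item Each non-terminal node $t$ is either \emph{free}, meaning that it has exactly one immediate successor, or a \emph{$U$-node}, meaning that $\{a:t\app a\in T\}\in U$.
\item For each $t\in T$, the set $R(t)=\{k\in[|s|,|t|):t\on k\text{ is free}\}$ satisfies $\varphi(R(t))<\gamma$.
\item Each terminal node is the stem of a condition in $D$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:plan}
If $D\subseteq\Q$ is dense, then an $(s,\gamma)$-plan for $D$ exists for all $s$ and $\gamma$.
\end{lem}
\begin{proof}
A \emph{position} is a pair $(t,R)$ with $s\subseteq t\in\Seq$, $R\subseteq[|s|,|t|)$ and $\varphi(R)<\gamma$. Give $(t,R)$ rank $0$ if $t$ is the stem of a condition in $D$. Otherwise its rank is the least ordinal $\alpha$, if there is one, such that one of the following holds:
\begin{enumerate}
\item[(i)] For some $a$, the pair $(t\app a,R\cup\{|t|\})$ is a position of rank less than $\alpha$.
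\item[(ii)] $\{a:(t\app a,R)\text{ is a position of rank less than }\alpha\}\in U$.
\end{enumerate}
If $(s,\emptyset)$ has a rank, we obtain a plan as follows. Start at $(s,\emptyset)$, and at each position of positive rank pass to the successor given by (i) or to the successors given by (ii). The tree is well-founded because ranks decrease.

Suppose that $(s,\emptyset)$ has no rank. For each unranked position $(t,R)$, the set
\[
A(t,R)=\{a:(t\app a,R)\text{ is an unranked position}\}
\]
belongs to $U$. Indeed, otherwise $(t\app a,R)$ would be ranked for $U$-almost all $a$, and (ii) would hold for a large enough $\alpha$. Let $\tau(t)$ be the intersection of the sets $A(t,R)$ over the finitely many $R$ such that $(t,R)$ is an unranked position. Put $\tau(t)=\omega$ if there is no such $R$. Then $\tau$ is a strategy.

Choose $(t,F)\in D$ extending $(s,\{(\tau,|s|,\gamma)\})$, and let $R=E_\tau(t)\setminus|s|$. Then $\varphi(R)<\gamma$, so $(t\on k,R\cap k)$ is a position whenever $|s|\le k\le|t|$. We show by induction on $k$ that these positions are all unranked. This holds for $k=|s|$. Assume it for some $k<|t|$.
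\begin{itemize}
\item If $k\in R$, then a rank for the next position would give a rank for $(t\on k,R\cap k)$ by (i).
\item If $k\notin R$, then $t(k)\in\tau(t\on k)\subseteq A(t\on k,R\cap k)$, so the next position is unranked.
\end{itemize}
Hence $(t,R)$ is unranked. But it has rank $0$, a contradiction.
\end{proof}

This proof is where the side conditions have to be strategies. The set $\tau(t)$ depends on the history $t$, and in general it cannot be replaced by one member of $U$.

\begin{defi}
Let $\kappa$ be an uncountable regular cardinal. A poset is \emph{$\kappa$-good} if for every name $\dot Y$ for an infinite subset of $\omega$, there is $H\subseteq\ooo$ with $|H|<\kappa$ such that every $S$ that splits all members of $H$ is forced to split $\dot Y$.
\end{defi}

\begin{mainlem}\label{mainlem}
$\Q(U,\varphi)$ is $\aleph_1$-good.
\end{mainlem}
\begin{proof}
Let $\dot Y$ be a name for an infinite set. For $n<\omega$, let $D_n$ be the dense set of conditions that force $m\in\dot Y$ for some particular $m\ge n$.

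For each triple $(s,\gamma,n)$, fix an $(s,\gamma)$-plan $T=T_{s,\gamma,n}$ for $D_n$. We define a function $v=v_{s,\gamma,n}\colon T\to[n,\omega]$ by well-founded recursion.
\begin{itemize}
\item If $t$ is terminal, fix a condition $q_t$ with stem $t$ and an integer $v(t)\ge n$ such that $q_t\Vdash v(t)\in\dot Y$.
\item If $t$ is free, let $v(t)$ be the value of its successor.
\item If $t$ is a $U$-node, let $v(t)$ be the $U$-limit of the values $v(t\app a)$ in the compact space $\omega+1$. That is, $v(t)=m<\omega$ if $v(t\app a)=m$ for $U$-almost all $a$, and $v(t)=\omega$ if there is no such $m$.
\end{itemize}
Consider the sets
\[
Z_{s,\gamma}=\{v_{s,\gamma,n}(s):n<\omega\}\cap\omega
\quad\text{and}\quad
Z_{s,\gamma,n,t}=\{v_{s,\gamma,n}(t\app a):t\app a\in T_{s,\gamma,n}\}\cap\omega,
\]
where $t$ ranges over the $U$-nodes of $T_{s,\gamma,n}$. Let $H$ consist of those that are infinite. It is countable.

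Suppose that $S$ splits every member of $H$. Given $p=(s,F)$ and $n_0<\omega$, we find an extension of $p$ that forces $\dot Y\cap S\not\subseteq n_0$. The same argument applies to $\omega\setminus S$, so this will finish the proof.

Choose a rational $\gamma>0$ such that the slack of $p$ is at least $2\gamma$. By Lemma \ref{lem:basic}(2), we can lengthen $s$ without changing the slack. So we may assume that
\begin{equation}\label{eq:cheap}
\varphi(\{k\})<\gamma\quad\text{for all }k\ge|s|.
\end{equation}
Call a step from a $U$-node $t$ to a successor $t\app a$ \emph{obedient} if $a\in\tau_F(t)$. In each of our plans the following holds:
\begin{quote}
$(*)$ From a node of finite value $m$, one can reach a terminal node of value $m$ by a path that is obedient at all $U$-nodes.
\end{quote}
Indeed, a free node passes its value to its successor. At a $U$-node $t$ of value $m$, $U$-almost all $a$ satisfy both $v(t\app a)=m$ and $a\in\tau_F(t)$. The path ends because the tree is well-founded.

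We now find $n\ge n_0$ and a terminal node $t^*$ of $T_{s,\gamma,n}$ such that $v(t^*)\in S$ and the path from $s$ to $t^*$ is obedient at all $U$-nodes but at most one.

\emph{Case 1: $v_{s,\gamma,n}(s)<\omega$ for all $n\ge n_0$.} Since $v_{s,\gamma,n}(s)\ge n$, the set $Z_{s,\gamma}$ is infinite, and so $S$ contains infinitely many of its elements. Choose $n\ge n_0$ with $v_{s,\gamma,n}(s)\in S$ and apply $(*)$ to the root.

\emph{Case 2: $v_{s,\gamma,n}(s)=\omega$ for some $n\ge n_0$.} Starting from $s$, move through nodes of $T_{s,\gamma,n}$ of value $\omega$ as follows. At a free node, take its successor. At a $U$-node where $U$-almost all successors have value $\omega$, take an obedient step to such a successor.

The tree is well-founded and terminal nodes have finite values. So this process stops at a $U$-node $t$ such that $v(t)=\omega$ and $U$-almost all successors of $t$ have finite values. The set $Z_{s,\gamma,n,t}$ is infinite, since otherwise one finite value would be taken on a set in $U$. Hence there is a successor $t\app a$ with $v(t\app a)\in S$. Move to it, whether or not this step is obedient, and then apply $(*)$.

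In both cases, $E_{\tau_F}(t^*)\setminus|s|$ is contained in the union of $R(t^*)$ and at most one further point $k\ge|s|$. By \eqref{eq:cheap},
\[
\varphi(E_{\tau_F}(t^*)\setminus|s|)<2\gamma .
\]
By Lemma \ref{lem:basic}(2), $(t^*,F)$ is a condition extending $p$. It has the same stem as $q_{t^*}$, so the two have a common extension. That extension forces $v(t^*)\in\dot Y\cap S$, and $v(t^*)\ge n\ge n_0$.
\end{proof}

\begin{thm}\label{thm:step}
Let $\I=\Exh(\varphi)$ be a tall analytic P-ideal. Then $\Q(U,\varphi)$ is $\sigma$-centered, preserves all $\sigma$-splitting families, and adds an infinite set that no ground model set $\I$-splits.
\end{thm}
\begin{proof}
The first and last claims follow from Lemma \ref{lem:basic}. Given countably many names for infinite sets, the union of the families $H$ provided by Main Lemma \ref{mainlem} is countable. A $\sigma$-splitting family has a member that splits every set in this union, and this member is forced to split all the given names.
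\end{proof}

To iterate, we use the standard preservation theory of Judah and Shelah \cite{JS} and Brendle \cite{Bre}. See \cite[Section 4]{CM} for an exposition. We need it only for the relation ``$S$ does not split $Y$''.

\begin{fact}\label{fact:good}
Let $\kappa$ be an uncountable regular cardinal.
\begin{enumerate}
\item Every poset of size less than $\kappa$ is $\kappa$-good.
\item A finite support iteration of ccc posets, each of which is forced to be $\kappa$-good, is $\kappa$-good.
\end{enumerate}
\end{fact}

\begin{thm}\label{thm:model}
Let $\kappa<\lambda$ be uncountable regular cardinals and let $\mu\ge\lambda$ satisfy $\mu^{<\kappa}=\mu$. There is a ccc forcing extension in which:
\begin{enumerate}
\item $\fs=\fs_\sigma=\kappa$.
\item $\fb=\fd=\sw=\sinf=\rinf=\rw=\lambda$.
\item $\fs_\I=\fr_\I=\lambda$ for every tall analytic P-ideal $\I$.
\item $\fr=\fc=\mu$.
\end{enumerate}
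\end{thm}
\begin{proof}
First add Cohen subsets $\langle c_\xi:\xi<\mu\rangle$ of $\omega$, and call the resulting model $V_0$. In $V_0$ we have $\fc=\mu=\mu^{<\kappa}$, and each infinite set is split by all but countably many $c_\xi$.

Over $V_0$, perform a finite support iteration made of $\lambda$ consecutive blocks, each of length $\mu$. Let $W$ be the model at the beginning of a block. Within that block we use the following iterands.
\begin{enumerate}
\item[(a)] For each submeasure $\varphi$ coded in $W$ with $\varphi(\{k\})\to0$, we force once with $\Q(U,\varphi)$. The poset is computed in the current model, and $U$ is any nonprincipal ultrafilter of that model.
\item[(b)] For each family $\mathcal S\in W$ of fewer than $\kappa$ subsets of $\omega$, we choose a base of size less than $\kappa$ for a free filter that contains $S$ or $\omega\setminus S$ for every $S\in\mathcal S$. We force once with Mathias forcing whose side conditions come from this base. This poset has size less than $\kappa$, and it adds an infinite set that no member of $\mathcal S$ splits.
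\item[(c)] At the remaining stages, of which there is at least one, we add a Cohen real.
\end{enumerate}
All iterands are $\sigma$-centered and have size at most $\mu$. So $\fc=\mu=\mu^{<\kappa}$ holds throughout, and each block is long enough for its tasks. Since $\lambda$ is regular, every set of fewer than $\lambda$ reals of the final model belongs to one of the models $W$. We now work in the final model.

By Main Lemma \ref{mainlem} and Fact \ref{fact:good}, the iteration is $\kappa$-good over $V_0$. Hence for each $Y\in\ooo$ there is a family $H\in V_0$ of fewer than $\kappa$ infinite sets such that every $c_\xi$ splitting all members of $H$ splits $Y$. It follows that
\begin{equation}\label{eq:cohen}
|\{\xi<\mu:c_\xi\text{ does not split }Y\}|<\kappa\qquad\text{for every }Y\in\ooo .
\end{equation}
Since $\kappa$ is regular and uncountable, \eqref{eq:cohen} shows that $\{c_\xi:\xi<\kappa\}$ is $\sigma$-splitting. By (b) we have $\fs\ge\kappa$, which proves (1). By \eqref{eq:cohen} again, any collection of fewer than $\mu$ infinite sets is split by a single $c_\xi$. This proves (4).

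Let $\I=\Exh(\varphi)$ be a tall analytic P-ideal. Then $\varphi$ is coded in $W$ for all sufficiently late blocks. For each such block $\beta$, let $X_\beta$ be the range of the generic play added for $\varphi$ in (a). By Lemma \ref{lem:basic}(4), no set that appears before block $\beta$ $\I$-splits $X_\beta$. Every family of size less than $\lambda$ appears before some such block, so $\fs_\I\ge\lambda$. Likewise, no single set $\I$-splits all the $X_\beta$, so $\fr_\I\le\lambda$. Taking $\I=\Z$ and using Lemma \ref{lem:easy}, we get
\[
\lambda\le\sw\le\sinf\qquad\text{and}\qquad\rinf\le\rw\le\lambda .
\]

It remains to apply Theorem \ref{thm:upper}. From $\lambda\le\sinf\le\max\{\fb,\fs\}$ and $\fs<\lambda$ we get $\fb\ge\lambda$. One Cohen real from each block gives an unbounded family, so $\fb=\lambda$. Therefore $\sw=\sinf=\fs_\I=\lambda$.

Finally, $\min\{\fd,\fr\}\le\rinf\le\lambda$ and $\fd\le\fc=\fr$, so $\fd\le\lambda$. Hence $\fd=\lambda$, and therefore $\rinf=\rw=\fr_\I=\lambda$.
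\end{proof}

The theorem has a topological form. A sequence $\langle b_k:k<\omega\rangle$ is \emph{$\I$-convergent} to $b$ if $\{k:b_k\notin B\}\in\I$ for every neighborhood $B$ of $b$. For $\I=\Z$ this is statistical convergence.

\begin{cor}
In the model of Theorem \ref{thm:model}, the cube $2^\kappa$ is not sequentially compact. Nevertheless, for every tall analytic P-ideal $\I$, every sequence in a compact Hausdorff space of weight less than $\lambda$ has an $\I$-convergent subsequence.
\end{cor}
\begin{proof}
A splitting family $\{S_\xi:\xi<\kappa\}$ gives a sequence in $2^\kappa$ with no convergent subsequence. Its $n$-th term is the characteristic function of $\{\xi:n\in S_\xi\}$.

Now let $\langle a_n:n<\omega\rangle$ be a sequence in a compact Hausdorff space with a base $\mathcal B$ of size less than $\lambda=\fs_\I$. Choose $X$, with increasing enumeration $x$, that is not $\I$-split by any of the sets $\{n:a_n\in B\}$ for $B\in\mathcal B$. Let $b$ be the limit of $\langle a_{x(k)}:k<\omega\rangle$ along an ultrafilter disjoint from $\I$. If $b\in B\in\mathcal B$, then $\{k:a_{x(k)}\in B\}\notin\I$. By the choice of $X$, the complement of this set belongs to $\I$.
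\end{proof}

\section{Questions and discussions}\label{sec:que}

In our model the three numbers $\fs_\Z$, $\sw$ and $\sinf$ coincide. So we do not decide the following, whose second part also goes back to \cite{BHKLS}.

\begin{question}
Is $\fs_\Z<\sw$ consistent? Is $\sw<\sinf$ consistent?
\end{question}

By Theorem \ref{thm:upper}, either inequality would require $\fs<\fb$.

\begin{question}
Can $\fs_\I$ take different values for two tall analytic P-ideals? In particular, can the value for the summable ideal be smaller than $\fs_\Z$?
\end{question}

We have one observation in this direction. For a tall ideal $\I$, let $\cov^*(\I)$ be the least size of a subfamily of $\I$ such that every infinite set has infinite intersection with one of its members.

\begin{lem}
$\min\{\fs_\I,\cov^*(\I)\}\le\fs$.
\end{lem}
\begin{proof}
Let $\mathcal S$ have size less than both numbers. Choose $X$, with increasing enumeration $x$, that no member of $\mathcal S$ $\I$-splits. For each $S\in\mathcal S$, let $E_S$ be whichever of $x^{-1}[S]$ and $x^{-1}[\omega\setminus S]$ belongs to $\I$. Some infinite set $B$ is almost disjoint from every $E_S$, and then no member of $\mathcal S$ splits $x[B]$.
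\end{proof}

So if $\fs_\I>\fs$, then $\cov^*(\I)\le\fs$. In our model this happens for all tall analytic P-ideals at once.

\begin{question}
Does $\ZFC$ prove $\fs_\Z\le\fs^{\mathrm I}_{\mathrm{game}^*}$, where the latter is the number attached to the splitting* game in \cite{CGHY}?
\end{question}

Both numbers lie above $\fs$, and both can exceed $\fs_\sigma$. They do so for different reasons. In the splitting* game, the unsplit set may adapt to the set that is trying to split it. In our game there is only one play, and it is the set of faults that adapts.

\begin{thebibliography}{99}

\bibitem{BD} J.~E. Baumgartner and P.~Dordal, Adjoining dominating functions, \emph{J. Symbolic Logic} 50 (1985), 94--101.

\bibitem{Blass} A.~Blass, Combinatorial cardinal characteristics of the continuum, in \emph{Handbook of Set Theory}, Springer, 2010, 395--489.

\bibitem{Bre} J.~Brendle, Larger cardinals in Cicho\'n's diagram, \emph{J. Symbolic Logic} 56 (1991), 795--810.

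\bibitem{BHKLS} J.~Brendle, L.~J. Halbeisen, L.~D. Klausner, M.~Lischka and S.~Shelah, Halfway new cardinal characteristics, arXiv:1808.02442.

\bibitem{BH} J.~Brendle and M.~Hru\v{s}\'ak, Countable Fr\'echet Boolean groups: an independence result, \emph{J. Symbolic Logic} 74 (2009), 1061--1068.

\bibitem{CM} M.~A. Cardona and D.~A. Mej\'{\i}a, On cardinal characteristics of Yorioka ideals, \emph{Math. Log. Q.} 65 (2019), 170--199.

\bibitem{CGHY} J.~A. Cruz Chapital, T.~Goto, Y.~Hayashi and T.~Yamazoe, Game-theoretic variants of splitting number, arXiv preprint, December 2024.

\bibitem{FKL} B.~Farkas, L.~D. Klausner and M.~Lischka, More on halfway new cardinal characteristics, \emph{J. Symbolic Logic}.

\bibitem{JS} H.~Judah and S.~Shelah, The Kunen--Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing), \emph{J. Symbolic Logic} 55 (1990), 909--927.

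\bibitem{KW} A.~Kamburelis and B.~W\k{e}glorz, Splittings, \emph{Arch. Math. Logic} 35 (1996), 263--277.

\bibitem{Sol} S.~Solecki, Analytic ideals and their applications, \emph{Ann. Pure Appl. Logic} 99 (1999), 51--72.

\bibitem{Val} D.~Valderrama, Cardinal invariants related to density, arXiv:2401.09649.

\end{thebibliography}

\end{document}
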